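\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Hausdorff dimension of invariant distributions]{Invariant Distributions of Partially Hyperbolic Systems: Hausdorff Dimension, a Pressure Formula, and Two Counterexamples}
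\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang proved that an invariant section of a partially hyperbolic bundle map is either holonomy invariant or has a graph of box dimension at least $\dim M+1-A$, where $M$ is the base and $A<1$ is a ratio of expansion rates. They asked whether Hausdorff dimension can replace box dimension. We prove:
\begin{itemize}
\item Over a $C^{1+}$ base, a section that is not holonomy invariant has a graph of Hausdorff dimension larger than $\dim M$. Their minimality assumption can be replaced by preservation of volume.
\item For a $C^3$ volume-preserving partially hyperbolic Anosov diffeomorphism of $\TT^3$ with contracting center, either $E^s\oplus E^u$ is jointly integrable, or the Hausdorff and box dimensions of the graph of $E^s$ coincide and are given by a pressure equation.
\item For general sections, the bound $\dim M+1-A$ fails for Hausdorff dimension.
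\end{itemize}
We also disprove their \emph{stably $C^1$ or stably fractal} conjectures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Partially hyperbolic systems and the graphs of their distributions}

A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if it preserves a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ in which $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. These distributions are often no better than H\"older continuous. Xu and Zhang \cite{XZ} proposed to measure their roughness by the dimension of their graphs in the Grassmannian bundle. They call a graph \emph{fractal} if its upper box dimension exceeds $\dim M$.

Their main theorem, the \emph{non-fractal invariance principle}, concerns a bundle map $F$ over $f$ whose expansion along the fibers is dominated by that of $f$ along $E^u$. If the unstable foliation of $f$ is minimal, then a continuous invariant section $\Phi$ is either invariant under the unstable holonomy of $F$, or satisfies
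\begin{equation}\label{eq:XZ}
\underline{\dim}_B\Graph(\Phi)\geq \dim M+1-A .
\end{equation}
The constant $A<1$ is recalled in Section \ref{sec:statement}. The first of the following questions is raised in \cite[\S1.8]{XZ}.

\begin{problem}\label{prob}
Does the principle hold for Hausdorff dimension? Does the bound \eqref{eq:XZ}? What is the exact dimension of the graph of an invariant distribution?
\end{problem}

\subsection{The invariance principle for Hausdorff dimension}

The first question has a positive answer when $f$ is $C^{1+}$, that is, $C^{1+\eps}$ for some $\eps>0$. Theorem \ref{thm:principle} gives the following alternative:
\begin{itemize}
\item \textbf{(Invariance)} $\Phi$ is invariant under the unstable holonomy of $F$;
\item \textbf{(Excess Hausdorff dimension)} $\dim_H\Graph(\Phi)>\dim M$.
\end{itemize}
It holds if the unstable foliation is minimal, and also if $f$ preserves a volume or is a transitive Anosov diffeomorphism. The second question has a negative answer, already over a linear automorphism of $\TT^2$ (Theorem \ref{thm:gap}). We answer the third for the distribution that is the main example in \cite{XZ}.

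\subsection{Applications to partially hyperbolic Anosov systems: the exact dimension}

A diffeomorphism of $\TT^3$ is \emph{partially hyperbolic Anosov} if it is partially hyperbolic with three one-dimensional bundles and $E^c$ is uniformly contracted. We write $\lambda^*_n(x)=\|Df^n|_{E^*(x)}\|$ and $\lambda^*=\lambda^*_1$ for $*\in\{s,c,u\}$, and $P$ for topological pressure.

\begin{theorem}\label{thm:formula}
Let $f\in\Diff^3(\TT^3)$ be partially hyperbolic Anosov. Assume that $f$ preserves a volume or, more generally, that $\lambda^s_k\lambda^u_k>1$ everywhere for some $k\geq1$. Let $t\in(0,1)$ be the unique solution of
\[
P(\log\lambda^s-\log\lambda^c-t\log\lambda^u)=0 .
\]
\begin{enumerate}
\item If $E^s\oplus E^u$ is jointly integrable, then $E^s$ is $C^1$.
\item Otherwise, for every nonempty open set $V\subset\TT^3$,
\[
\dim_H\Graph(E^s|_V)=\dim_B\Graph(E^s|_V)=3+t .
\]
\end{enumerate}
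\end{theorem}

\begin{remark}
Testing the variational principle on the SRB measure gives $t\geq1-A$. So \eqref{eq:XZ} does hold for Hausdorff dimension in this case. For a linear map the equation gives $t=2|\log\lambda^c|/\log\lambda^u$. Under any small non-integrable perturbation of it, the dimension therefore jumps from $3$ to nearly $3+2|\log\lambda^c|/\log\lambda^u$.
\end{remark}

In class $C^2$, the general principle strengthens the three-dimensional results of \cite{XZ}. In (2) below we do not need the minimality of $W^s$, which is assumed there.

\begin{corollary}\label{cor:T3}
Let $f\in\Diff^2(\TT^3)$ be partially hyperbolic Anosov.
\begin{enumerate}
\item If $f$ preserves a volume, then either $E^s$ is $C^1$ and $E^s\oplus E^u$ is jointly integrable, or $\dim_H\Graph(E^s)>3$.
\item Either $E^c$ is uniformly $C^1$ along $W^s$ and $W^c$ is a $C^1$ foliation, or $\dim_H\Graph(E^c)>3$.
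\item If $f$ is $C^\infty$ and preserves a volume, then $f$ is $C^\infty$ conjugate to a linear automorphism if and only if both graphs have Hausdorff dimension $3$.
\end{enumerate}
\end{corollary}

\subsection{The \emph{stably $C^1$ or stably fractal} conjectures}

A distribution is \emph{stably $C^1$}, or \emph{stably fractal}, if it is $C^1$, or has a fractal graph, for every $C^r$ diffeomorphism that is $C^1$-close to $f$. It is conjectured in \cite[\S1.7]{XZ} that for $r\geq2$ each invariant distribution has one of these properties, for all $f$ in a $C^1$-open and $C^r$-dense set of partially hyperbolic diffeomorphisms. The same is conjectured for Anosov diffeomorphisms, and in the volume-preserving and symplectic categories. All these statements are false.

\begin{theorem}\label{thm:conj}
For $2\leq r\leq\infty$ there is a $C^1$-open set $\mathcal O\subset\Diff^r(\TT^4)$ of Anosov diffeomorphisms, containing symplectic ones, such that for every $f\in\mathcal O$:
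\begin{enumerate}
\item the stable distribution satisfies $\dim_B\Graph(E^s_f)=4$;
\item $f$ is a $C^1$ limit of $C^r$ diffeomorphisms whose stable distribution is not Lipschitz. These can be taken volume preserving, or symplectic, if $f$ is.
\end{enumerate}
Every $f\in\mathcal O$ is also partially hyperbolic with the same $E^s$ and with $\dim E^c=1$.
\end{theorem}

The reason is that one unbunched periodic orbit can destroy Lipschitz regularity, whereas dimension is governed by a pressure, which is an averaged quantity.

\subsection{Historical remarks and open problems}

Przytycki and Urba\'nski \cite{PU} showed that the graph of a function of one variable has Hausdorff dimension larger than one if its oscillation on every interval $I$ is comparable to $|I|^\alpha$, with $0<\alpha<1$. We have no such two-sided bound. Instead we show that level sets are porous along unstable leaves, and use an estimate in the spirit of mean porosity \cite{KR}.

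Pressure formulas for the box dimension of invariant graphs go back to Bedford \cite{Bed}. See \cite{DGGJ} for graphs over hyperbolic surface maps. Ledrappier \cite{Led} reduced the Hausdorff dimension of Weierstrass-type graphs to that of certain projections, and Ren and Shen \cite{RS} proved a dichotomy for analytic data and integer bases.

Two recent papers are closest to Theorem \ref{thm:formula}. Li, Pan, Tong and Xu \cite{LPTX}, building on Wu \cite{Wu}, compute the Hausdorff dimension of dominated, $su$-non-integrable $C^{1+}$ surface repellers. Liu \cite{Liu} extends the theorem of Ren and Shen to all real bases. This involves linear skew products over automorphisms of compact groups, and for some algebraic bases he differentiates along a contracting direction, as we do in Lemma \ref{lem:center}. Here the base is a nonlinear diffeomorphism with two contracting directions, and we know of no smooth reduction to either setting.

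Our entropy argument follows the scheme of Hochman \cite{Hoc} and of B\'ar\'any, Hochman and Rapaport \cite{BHR}. The new ingredient is an exponential separation property, which we derive from non-integrability by means of cross-ratios. The function $\Psi$ of Section \ref{sec:formula} is a version of the templates of \cite{TZ} and of the angle function of \cite{ALOS}. The dimension drop in Theorem \ref{thm:gap} comes from exact overlaps, as for self-affine carpets \cite{McM}. The perturbation in Theorem \ref{thm:conj}(2) is of a classical kind \cite{Has,HW}. For the related question of Lipschitz regularity of $E^s\oplus E^u$, see \cite{LXZ}.

Several questions remain open. Unlike \eqref{eq:XZ}, Theorem \ref{thm:principle} does not cover a base that is only $C^1$. We do not know whether Theorem \ref{thm:formula} holds in class $C^2$ or without the condition $\lambda^s_k\lambda^u_k>1$, and we have no exact formula for $E^c$. The bundle map in Theorem \ref{thm:gap} is only shown to be $C^{1+}$, so the Hausdorff version of \eqref{eq:XZ} may still hold for smooth bundle maps. Finally, Theorem \ref{thm:conj} does not address the additional prediction in \cite{XZ} that $E^c$ is typically fractal.

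\subsection{Organization of the paper}
Section \ref{sec:statement} states the principle and the example that limits it. Section \ref{sec:prelim} collects known facts. The principle is proved in Section \ref{sec:principle}, and Theorem \ref{thm:formula} in Section \ref{sec:formula}. Section \ref{sec:rest} contains the other proofs.

\section{Notation and the statement of the principle}\label{sec:statement}

The letters $C,c>0$ and $\theta\in(0,1)$ denote constants that may change from line to line, and $a\asymp b$ means $c\leq a/b\leq C$. Logarithms, including those in entropy and pressure, are to base $2$. For a positive function $\beta$ on $M$ we put $\beta_n=\prod_{j<n}\beta\circ f^j$. We write $m(\cdot)$ for the conorm of a linear map. On unstable leaves, $d^u$ is the distance, $\vol^u$ the volume and $W^u_R(x)$ the ball of radius $R$. The unstable Jacobian is $J^u$.

Let $f$ be partially hyperbolic with $E^u\neq0$. The bundles $E^s$ and $E^c$ may be trivial. Let $N\to M$ be a $C^1$ fiber bundle with compact connected fibers $N_x$, and let $F$ be a $C^1$ diffeomorphism of $N$ covering $f$. Denote by $\|F^k_x\|$ the Lipschitz constant of $F^k:N_x\to N_{f^kx}$. We call $F$ a \emph{partially hyperbolic bundle map} if, for some $k\geq1$,
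\[
\|F^k_x\|<m(Df^k|_{E^u(x)})\qquad\text{for all }x\in M .
\]
The constant in \eqref{eq:XZ} is $A=\inf_k\sup_x\log\|F^k_x\|/\log m(Df^k|_{E^u(x)})$.

Such an $F$ has a strong unstable foliation whose leaves are uniformly $C^1$ graphs over those of $W^u$ \cite{HPS}. It defines holonomies $h^u_{xy}:N_x\to N_y$ for $y\in W^u(x)$. They are jointly continuous for bounded $d^u(x,y)$, commute with $F$, and move points by at most $Cd^u(x,y)$. A section $\Phi$ is \emph{$h^u$-invariant} if $h^u_{xy}\Phi(x)=\Phi(y)$ for all such $x,y$. It is then uniformly $C^r$ along $W^u$ whenever $f$ and $F$ are $C^r$.

\begin{theorem}[Invariance principle for Hausdorff dimension]\label{thm:principle}
Let $f\in\Diff^{1+}(M)$ be partially hyperbolic, and let $F$ be a partially hyperbolic bundle map over $f$. Assume one of the following:
\begin{enumerate}[(a)]
\item $W^u$ is minimal;
\item $f$ preserves a volume;
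\item $f$ has a fully supported invariant probability measure whose basin has positive volume, as is the case for a transitive Anosov diffeomorphism.
\end{enumerate}
Let $\Phi$ be a continuous $F$-invariant section that is not $h^u$-invariant. Then there are $C,\eps>0$ and a Borel set $G$ of positive volume, with $G=M$ in case (a), such that
\begin{equation}\label{eq:frostman}
\vol\{y\in G:\Phi(y)\in B(z,r)\}\leq Cr^{\dim M+\eps}\qquad\text{for all }z\in N,\ r>0 .
\end{equation}
In particular $\dim_H\Graph(\Phi)\geq\dim M+\eps$.
\end{theorem}

One cannot take $\eps=1-A$ in the last inequality.

\begin{theorem}\label{thm:gap}
There are an Anosov automorphism $L$ of $\TT^2$, a $C^{1+}$ partially hyperbolic bundle map of $\TT^2\times\RR\PP^1$ over $L$ with $A=1/4$, and a continuous invariant section $\Phi$ that is not $h^u$-invariant, such that
\[
\dim_H\Graph(\Phi)\leq\tfrac{11}{4}-\tfrac1{100},\qquad \dim_B\Graph(\Phi)=\tfrac{11}4=2+1-A .
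\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
\subsection{Covering a graph}

\begin{lemma}\label{lem:cover}
Let $\Phi$ be a section of a bundle with $q$-dimensional fibers, and let $r>0$. Suppose that $d(\Phi(x),\Phi(y))\leq rg(x)$ whenever $d(x,y)<2r$. Then $\Graph(\Phi)$ can be covered by $Cr^{-\dim M}\int(1+g)^q\,d\vol$ balls of radius $r$.
\end{lemma}
\begin{proof}
Take a maximal $r$-separated set $\{x_i\}\subset M$. For any $x\in B(x_i,r)$, the graph over $B(x_i,r)$ is covered by $C(1+g(x))^q$ balls. Average over $x$ and sum over $i$.
\end{proof}

For a transitive $C^2$ Anosov diffeomorphism and a continuous $\beta>0$, the volume lemma \cite[Chapter 4]{Bow} gives
\begin{equation}\label{eq:volume}
\limsup_{n\to\infty}\frac1n\log\int\beta_n\,d\vol\leq P(\log\beta-\log J^u).
\end{equation}

\subsection{Entropy}

For a bounded real random variable $Y$, or for its law, let $\HH_k(Y)$ be the Shannon entropy of $\lfloor2^kY\rfloor$. For $k\leq l$ put $\HH_{k,l}=\HH_l-\HH_k$. Conditioning means averaging over the conditional laws. We use the following standard facts \cite[\S3]{Hoc}.
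\begin{itemize}
\item $\HH_{k,l}(Y)-\HH(\cG)\leq\HH_{k,l}(Y\mid\cG)\leq\HH_{k,l}(Y)$ for a partition $\cG$ of entropy $\HH(\cG)$.
\item $\HH_k(Y)$ changes by $O(1)$ if $Y$ is translated, multiplied by a constant $\asymp1$, or perturbed by $O(2^{-k})$. Also $\HH_k(\zeta*\nu)\geq\HH_k(\nu)-O(1)$.
\item $\HH_m(\nu)=\frac1l\sum_{i=1}^m\HH_{i,i+l}(\nu)+O(l)$ for $\nu$ supported in a fixed interval.
\end{itemize}
The next statement is Hochman's inverse theorem, averaged over components.

\begin{proposition}[{\cite[Theorem 2.7]{Hoc}}]\label{prop:hochman}
Fix a bounded interval, $\eps>0$ and $l\geq1$. There is $\delta_0>0$ such that the following holds for all large $m$. If $\nu,\zeta$ are probability measures on the interval and $\HH_m(\zeta*\nu)<\HH_m(\nu)+\delta_0m$, then all but $\eps m$ integers $i\in[1,m]$ satisfy
\[
\HH_{i,i+l}(\nu)\geq(1-\eps)l\qquad\text{or}\qquad\HH_{i,i+l}(\zeta)\leq\eps l .
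\]
\end{proposition}

\subsection{Partially hyperbolic Anosov diffeomorphisms}

\begin{proposition}\label{prop:T3}
Let $f\in\Diff^2(\TT^3)$ be partially hyperbolic Anosov, and let $E^{cs}=E^s\oplus E^c$.
\begin{enumerate}
\item $E^{cs}$ is $C^1$, and $E^s$ is uniformly $C^1$ along $W^{cs}$. If $\lambda^c_k<\lambda^s_k\lambda^u_k$ everywhere for some $k$, then $E^u$ is $C^1$ \cite{HPS,Has}.
\item $E^c$ is tangent to an invariant foliation $W^c$. A conjugacy from $f$ to a linear automorphism sends $W^u$, $W^{cs}$ and $W^c$ to the corresponding linear foliations, which are minimal \cite{Pot}; see also \cite[\S2]{GS}.
\end{enumerate}
\end{proposition}

We also use the coding by a Markov partition of small diameter \cite{Bow}. The shift is mixing, and the number of codes of a point is bounded \cite{Bow70}. We write $[\omega,a]$ for the point with \emph{past} $\omega=(\dots,\omega_{-1},\omega_0)$ and \emph{future} $a=(a_1,a_2,\dots)$. All concatenations are understood to be admissible. Thus $f^n[\omega,wa]=[\omega w,a]$ for a word $w$ of length $n$.

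The points with a given past form a \emph{plaque} in an unstable leaf. Inside it, the cylinders of length $n$ have disjoint interiors and diameter $\asymp1/\lambda^u_n$, and each contains an arc of comparable length. The points with given $\omega_0$ and given future lie in one local leaf of $W^{cs}$.

\section{Invariant sections over partially hyperbolic systems}\label{sec:principle}

In this section we prove Theorem \ref{thm:principle}.

\subsection{Non-invariance produces holes}

As in \cite{XZ}, we measure the failure of invariance by an obstruction function. For $y'\in W^u(y)$ let
\[
\Delta(y,y')=d\big(h^u_{yy'}\Phi(y),\Phi(y')\big),
\]
the distance being taken in $N_{y'}$. Let $U$ be the union of the unstable leaves on which $\Delta$ does not vanish identically. It is nonempty, open and $f$-invariant.

\begin{lemma}\label{lem:visits}
There are a Lipschitz function $\kappa:M\to[0,1]$ with compact support $K\subset U$, and a Borel set $G$ of positive volume, such that $\frac1n\sum_{j<n}\kappa\circ f^j$ converges uniformly on $G$ to a function bounded away from zero. In case (a) we can take $G=M$.
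\end{lemma}
\begin{proof}
In case (a) we have $U=M$, and we take $\kappa=1$. In the other cases take any $\kappa\not\equiv0$ supported in $U$. The averages have a positive limit on a set of positive volume, by Birkhoff's theorem in case (b) and by hypothesis in case (c). Now apply Egorov's theorem.
\end{proof}

The conclusion survives when $f$ is replaced by $f^k$ and $\kappa$ by $\frac1k\sum_{i<k}\kappa\circ f^i$. We may therefore assume that there are smooth functions $a,u$ and a fixed $\theta<1$ with
\[
\max(1,\|F_x\|)\leq a(x)\leq\theta u(x),\qquad u(x)\leq m(Df|_{E^u(x)}).
\]
In particular $f^{-1}$ contracts unstable leaves by the factor $\theta$. If $d^u(f^ny,f^ny')$ is bounded, the usual distortion estimate gives
\begin{equation}\label{eq:distortion}
J^u_n(y)\asymp J^u_n(y'),\qquad \sum_{j<n}|\kappa(f^jy)-\kappa(f^jy')|\leq C,\qquad d^u(y,y')\leq \frac C{u_n(y)} .
\end{equation}

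By continuity of $\Delta$ and compactness of $K$, there are $R,\rho,c_0>0$ with the following property:
\begin{equation}\label{eq:holes}
\text{for $x\in K$, $W^u_R(x)$ contains balls $B_1,B_2$ of radius $2\rho$ with $\Delta\geq c_0$ on $B_1\times B_2$.}
\end{equation}

Fix $z\in N$ over $x_0\in M$ and a small $r>0$. Let $D$ be an unstable plaque of a foliation box centered at $x_0$, and put
\[
Z=\{y\in G\cap D:\Phi(y)\in B(z,r)\}.
\]
For $y,y'\in Z$ we have $d^u(y,y')\leq Cr$, and hence $\Delta(y,y')\leq Cr$. It follows that
\begin{equation}\label{eq:Delta}
\Delta(f^ny,f^ny')\leq Cr\,a_n(y')\qquad\text{for all }n\geq0 .
\end{equation}
For $y\in Z$, the least $n$ with $u_n(y)\geq1/r$ is $\asymp\log(1/r)$. Fix one value $n_0$ of this integer and let $S\subset Z$ be the set where it is taken. Choose $\tau>0$ with $\theta(\max a)^\tau<1$, and put $n_1=\lfloor(1+\tau)n_0\rfloor$. For $y\in S$ and $n\leq n_1$,
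\[
r\,a_n(y)\leq C\big(\theta(\max a)^\tau\big)^{n_0}.
\]
So for small $r$, \eqref{eq:Delta} gives $\Delta<c_0$ on $f^nS\times f^nS$. Therefore, for $n\leq n_1$, \emph{one of the two balls in \eqref{eq:holes} is disjoint from $f^nS$}, for every $x\in K$ in the leaf of $f^nS$.

\subsection{Holes imply excess dimension}

\begin{lemma}\label{lem:porous}
There are $C,\eps>0$, independent of $z,r,D,n_0$, such that
\[
\vol^u(S)\leq Cr^{2\eps}\,\vol^u(D\cap B(x_0,Cr)).
\]
\end{lemma}
\begin{proof}
Put $R'=R/(1-\theta)$ and choose $l$ with $R'\theta^l<\rho$. In the leaf containing $D$, define
\[
S_n=\{y:d^u(f^ny,f^nS)<R'\}\quad(n_0\leq n\leq n_1),\qquad S_n=\emptyset\quad(n>n_1).
\]
These sets decrease, and $S_{n_0}\subset D\cap B(x_0,Cr)$ by \eqref{eq:distortion}. For $0<\eta\leq1$ put $w_n=\exp(\eta\sum_{n_0\leq j<n}\kappa\circ f^j)$. We claim that, with $C_0$ independent of $\eta$,
\begin{equation}\label{eq:claim}
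\int_{S_{n+1}\cap f^{-n}K}w_n\,d\vol^u\leq C_0\int_{S_n\setminus S_{n+l}}w_n\,d\vol^u\qquad(n_0\leq n<n_1).
\end{equation}

Let $x\in f^n(S_{n+1})\cap K$. Then $d^u(x,f^nS)<\theta R'$, so $W^u_R(x)\subset f^n(S_n)$. The ball $W^u_R(x)$ contains a ball of radius $2\rho$ that misses $f^nS$. The concentric ball of radius $\rho$ lies in $f^n(S_n\setminus S_{n+l})$.

By \eqref{eq:distortion}, the density of $\sigma=f^n_*(w_n\vol^u)$ varies by a bounded factor on $W^u_{2R}(x)$. Hence
\[
\sigma(W^u_{2R}(x))\leq C_0\,\sigma\big(W^u_R(x)\cap f^n(S_n\setminus S_{n+l})\big).
\]
Summing over a maximal $2R$-separated set of such points $x$ gives \eqref{eq:claim}.

For $y\in S_{n_0}$ let $\bar n(y)$ be the largest $n$ with $y\in S_n$, and put $I=\int_{S_{n_0}}w_{\bar n(y)}(y)\,d\vol^u$. We have $w_{n+1}-w_n\leq2\eta w_n\mathbf 1_{f^{-n}K}$. Moreover, a point $y$ belongs to $S_n\setminus S_{n+l}$ for at most $l$ values of $n$, none of which exceeds $\bar n(y)$. So \eqref{eq:claim} gives
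\[
I=\vol^u(S_{n_0})+\sum_{n_0\leq n<n_1}\int_{S_{n+1}}(w_{n+1}-w_n)\,d\vol^u\leq\vol^u(S_{n_0})+2\eta C_0lI .
\]
For $\eta$ small we obtain $I\leq2\vol^u(S_{n_0})$. On $S$ we have $\bar n=n_1$, and Lemma \ref{lem:visits} gives $w_{n_1}\geq e^{c\eta n_0}\geq r^{-2\eps}$ for some $\eps>0$. Thus $\vol^u(S)\leq r^{2\eps}I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
Summing over the $O(\log(1/r))$ values of $n_0$ gives
\[
\vol^u(Z)\leq Cr^{\eps}\vol^u(D\cap B(x_0,Cr)).
\]
Since $f$ is $C^{1+}$, the conditional measures of volume on the plaques have densities bounded away from $0$ and $\infty$ \cite{BP}. Integrating over the plaques gives \eqref{eq:frostman}. The dimension bound follows from the mass distribution principle.
\end{proof}

\section{The dimension of the stable distribution}\label{sec:formula}

In this section $f$ is as in Theorem \ref{thm:formula}. The three bundles are orientable by Proposition \ref{prop:T3}. Passing to $f^2$, which does not change $t$, we choose unit vector fields $e^s,e^c,e^u$ spanning them whose directions are preserved by $Df$. Put $\lambda=\lambda^s/\lambda^c$. Then
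\begin{equation}\label{eq:rates}
\lambda^c_n\leq C\theta^n,\qquad\lambda_n\leq C\theta^n,\qquad\lambda^s_n\lambda^u_n\geq c\,\theta^{-n}.
\end{equation}
These functions are H\"older continuous, and we use the resulting bounded distortion without comment. The pressure $P(\log\lambda-s\log\lambda^u)$ is strictly decreasing in $s$. It is negative at $s=1$, because $P(-\log\lambda^u)=0$. It is positive at $s=0$, by \eqref{eq:rates} applied to the SRB measure. So $0<t<1$.

\subsection{The slope function}

Both $E^{cs}$ and $E^u$ are $C^1$. For $y\in W^u(p)$ let $\Pi_{py}:E^{cs}_p\to E^{cs}_y$ be the derivative of the unstable holonomy between leaves of $W^{cs}$. It preserves $E^c$ and commutes with $Df$.

Fix a smooth frame close to $(e^s,e^c,e^u)$, and identify each $E^{cs}_p$ with $\RR^2$ by the first two coordinates. The map $\Pi_{py}$ is the derivative of the flow of a $C^1$ vector field tangent to $E^u$, followed by projection along $E^u$. Hence, for bounded $d^u(p,y)$,
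\begin{equation}\label{eq:Pi}
\|\Pi_{py}-\mathrm{Id}\|\leq Cd^u(p,y).
\end{equation}

The \emph{slope} of the line $\RR(e^s+\sigma e^c)$ is $\sigma$. Let $\Psi_p(y)$ be the slope of $\Pi_{yp}E^s_y$. Then $\Pi_{yp}$ acts on slopes by $\sigma\mapsto\Psi_p(y)+\rho(p,y)\sigma$, where $\rho>0$ is continuous, and
\begin{align}
\Psi_p(y')&=\Psi_p(y)+\rho(p,y)\Psi_y(y'),\label{eq:cocycle}\\
\Psi_p(y)&=\lambda_n(p)\Psi_{f^np}(f^ny),\label{eq:scaling}\\
|\Psi_p(y)|+d^u(p,y)&\asymp d(E^s_p,E^s_y)+d^u(p,y)\qquad(y\in W^u_{\loc}(p)).\label{eq:compare}
\end{align}
The last relation follows from \eqref{eq:Pi}.

Joint integrability of $E^s\oplus E^u$ means that unstable holonomies preserve $W^s$, that is, $\Psi\equiv0$. In that case $E^s$ is Lipschitz by \eqref{eq:compare} and Proposition \ref{prop:T3}, and so it is $C^1$ by \cite[Theorem 3.2]{XZ}. This proves Theorem \ref{thm:formula}(1). \emph{From now on we assume $\Psi\not\equiv0$.}

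Let $T^\tau$ be the flow along $W^u$ obtained by conjugating the linear unstable translation flow. It permutes the leaves of $W^{cs}$ by unstable holonomies and preserves $W^c$. Moreover $fT^\tau=T^{\Lambda\tau}f$ for some $\Lambda>1$. Put $\psi_p(\tau)=\Psi_p(T^\tau p)$.

\begin{lemma}\label{lem:monotone}
No function $\psi_p$ is monotone on $\RR$. In particular, none is constant.
\end{lemma}
\begin{proof}
By minimality of $W^u$ and compactness, there is $R$ such that every $\Psi_q$ has oscillation at least $c$ on $W^u_R(q)$. Let $y\in W^u_1(p)$. By \eqref{eq:cocycle} and \eqref{eq:scaling}, the oscillation of $\Psi_p$ on the arc $f^{-n}W^u_R(f^ny)$ is at least $c\lambda_n(y)$. By \eqref{eq:rates}, this is at least $c\,\theta^{-n}$ times the length of the arc. Summing over such arcs shows that $\Psi_p$ has infinite variation on a bounded arc.
\end{proof}

\subsection{Dependence on the center direction}

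Let $Q(p)$ be the $2\times2$ matrix of $Df|_{E^{cs}_p}$, and $Q_n(p)$ that of $Df^n|_{E^{cs}_p}$. The next lemma is the only place where we need $f$ to be $C^3$.

\begin{lemma}\label{lem:Q}
The map $Q$ is $C^1$, and so is $p\mapsto DQ(p)|_{E^{cs}_p}$.
\end{lemma}
\begin{proof}
In our frame, $E^{cs}_p$ is the graph of a linear form $\varsigma(p)$ on $\RR^2$, and $\varsigma$ is $C^1$. The matrix $Q(p)$ is a $C^2$ function of $(p,\varsigma(p))$. So it suffices to show that $S(p)=D\varsigma(p)|_{E^{cs}_p}$ is $C^1$.

Invariance reads $\varsigma(p)=\Gamma(p,\varsigma(fp))$, where the $C^2$ map $\Gamma(p,\cdot)$ is the action of $(D_pf)^{-1}$ on planes. Differentiating along $E^{cs}$ gives $S=S_0+\mathcal T\,(S\circ f)$. Here $S_0$ and the linear operator $\mathcal T(p):X\mapsto\partial_2\Gamma\circ X\circ Q(p)$ are $C^1$ in $p$.

The $n$-fold products satisfy $\|\mathcal T_n\|\leq C(\lambda^c_n)^2/\lambda^u_n$, so $S=\sum_n\mathcal T_n\,(S_0\circ f^n)$. The derivative of the $n$th term is bounded by
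\[
C\frac{(\lambda^c_n)^2}{\lambda^u_n}\sum_{j\leq n}\|Df^j\|\leq C(\lambda^c_n)^2,
\]
which is summable.
\end{proof}

Let $\mathcal L(p,\tau)=\Pi_{yp}E^s_y$ with $y=T^\tau p$, viewed as a line in $\RR^2$.

\begin{lemma}\label{lem:center}
The map $\mathcal L(\cdot,\tau)$ is $C^1$ along $W^c$, with derivative continuous in $(p,\tau)$. For bounded $\tau$, for $p'\in W^s_{\loc}(p)$ and for $k\geq1$,
\[
d\big(\mathcal L(f^kp,\tau),\mathcal L(f^kp',\tau)\big)\leq Ck\theta^k\lambda^c_k(p).
\]
\end{lemma}
\begin{proof}
The line $E^s(T^\tau p)$ is uniformly $C^1$ along $W^{cs}$, and $\lambda^s_k\leq C\theta^k\lambda^c_k$. So it suffices to prove both assertions for the matrix $\Pi_{py}$.

Put $p_n=f^{-n}p$ and $y_n=f^{-n}y$. Then $\Pi_{py}=Q_n(y_n)\Pi_{p_ny_n}Q_n(p_n)^{-1}$, and
\[
\|Q_n(y_n)\|\leq C\lambda^c_n(p_n),\quad\|Q_n(p_n)^{-1}\|\leq \frac C{\lambda^s_n(p_n)},\quad d^u(p_n,y_n)\leq \frac C{\lambda^u_n(p_n)} .
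\]
By \eqref{eq:rates} and \eqref{eq:Pi}, $\Pi_{py}=\lim Q_n(y_n)Q_n(p_n)^{-1}=\mathrm{Id}+\sum_{n\geq0}B_n(p)$, where
\[
B_n(p)=Q_n(y_n)\big(Q(y_{n+1})Q(p_{n+1})^{-1}-\mathrm{Id}\big)Q_n(p_n)^{-1},\qquad\|B_n(p)\|\leq C\theta^n\lambda^c_n(p_n).
\]

Now move $p$ along $W^s$ or $W^c$ with $\tau$ fixed, and denote derivatives by a dot. The norms $|\dot p_j|$ grow geometrically in $j$. Since $\dot y_j=\Pi_{p_jy_j}\dot p_j$, we have $|\dot y_j-\dot p_j|\leq Cd^u(p_j,y_j)|\dot p_j|$. By Lemma \ref{lem:Q}, the middle factor of $B_n$ has derivative at most $Cd^u(p_n,y_n)|\dot p_n|$. By the product rule, differentiating either outer factor multiplies its bound by at most $C\sum_{j\leq n}|\dot p_j|\leq C|\dot p_n|$. Hence
\begin{equation}\label{eq:Bdot}
\|\dot B_n\|\leq C\theta^n\lambda^c_n(p_n)|\dot p_n| .
\end{equation}
If $\dot p=e^c$, the right side is $C\theta^n$. So the differentiated series converges uniformly, which proves the first assertion.

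For the second, integrate \eqref{eq:Bdot} along the stable arc from $f^kp$ to $f^kp'$. For $n\leq k$ this gives
\[
\|B_n(f^kp)-B_n(f^kp')\|\leq C\theta^n\lambda^c_n(f^{k-n}p)\,\lambda^s_{k-n}(p)\leq C\theta^k\lambda^c_k(p).
\]
For $n>k$, both matrices have norm at most $C\theta^n\lambda^c_k(p)$. It remains to sum over $n$.
\end{proof}

For $\boldsymbol\tau=(\tau_1,\dots,\tau_4)$ let $\crr(p,\boldsymbol\tau)$ be the cross-ratio of the numbers $\psi_p(\tau_j)$. It equals the cross-ratio of the lines $\mathcal L(p,\tau_j)$. So Lemma \ref{lem:center} applies to it wherever at least three of the lines are distinct. We write $\partial_c$ for the derivative along $e^c$.

\begin{lemma}\label{lem:nondeg}
There are $p$ and $\boldsymbol\tau$, with $\tau_1=0$, such that the four numbers $\psi_p(\tau_j)$ are distinct and $\partial_c\crr(p,\boldsymbol\tau)\neq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:cocycle}, the cross-ratio depends only on the four points $T^{\tau_j}p$. So the condition $\tau_1=0$ is no restriction. Suppose that the lemma fails.

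Fix $p$, and use Lemma \ref{lem:monotone} to choose $\tau_1,\tau_2,\tau_3$ at which $\psi_p$ takes distinct values. These values stay distinct along a center arc around $p$. For any $\tau_4$, the continuous function $\crr(\cdot,\boldsymbol\tau)$ on that arc is locally constant wherever it avoids $\{0,1,\infty\}$. Hence it is constant. This shows that the class of $\psi_q$, modulo composition on the left with M\"obius maps, is constant along center leaves.

The set of $q$ for which $\psi_q$ is in the class of $\psi_p$ is closed. Indeed, every $\psi_q$ takes three distinct values, and this forces the M\"obius maps to converge. Since $W^c$ is minimal, all the $\psi_q$ are in one class.

Suppose that $\psi_p(\tau)=\psi_p(\tau+\tau')$ with $\tau'\neq0$. Then the same equality holds for every $\psi_q$. Applying it to all the points $T^sq$ and using \eqref{eq:cocycle}, we see that every $\psi_q$ has period $\tau'$. By \eqref{eq:scaling} it also has the periods $\Lambda^{-n}\tau'$, so it is constant. This is impossible. Hence $\psi_p$ is injective, and therefore monotone, contrary to Lemma \ref{lem:monotone}.
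\end{proof}

\subsection{Exponential separation}

For an invariant measure $\mu$ write $h$ for its entropy, and put $\chi=-\int\log\lambda\,d\mu$ and $\chi_u=\int\log\lambda^u\,d\mu$. Then $0<\chi<\chi_u$. The equilibrium state of $\log\lambda-t\log\lambda^u$ has full support and satisfies $(h-\chi)/\chi_u=t$. Its Markov approximations have full support, and their values of $(h-\chi)/\chi_u$ tend to $t$. We fix one of them with $h>\chi$. After refining the Markov partition, it is a one-step Markov chain.

For each symbol choose a future that can follow it. Let $[\omega]$ be the point with past $\omega$ and the future chosen for $\omega_0$. Put $\Psi_\omega(a)=\Psi_{[\omega]}([\omega,a])$.

Let $w$ be a word of length $n$ and $y=f^{-n}[\omega w]$. The map $\Pi_{y[\omega]}\circ Df^{-n}$ acts on slopes by an affine map $\sigma\mapsto b_\omega(w)+\ell_\omega(w)\sigma$, with $\ell_\omega(w)=\rho([\omega],y)\lambda_n(y)$. These affine maps compose under concatenation of words, and
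\begin{equation}\label{eq:affine}
\Psi_\omega(wa)=b_\omega(w)+\ell_\omega(w)\Psi_{\omega w}(a).
\end{equation}
The functions $\Psi_\omega$ are uniformly bounded, and $2^{-Cn}\leq\ell_\omega(w)\leq C\theta^n$. If $\omega$ and $\omega'$ end with the same $j$ symbols, then
\begin{equation}\label{eq:memory}
\sup_a|\Psi_\omega(a)-\Psi_{\omega'}(a)|+\sup_w|\ell_\omega(w)/\ell_{\omega'}(w)-1|\to0
\end{equation}
uniformly as $j\to\infty$. This follows from the continuity of $\Psi$ and $\rho$ and the H\"older continuity of $\lambda$.

\begin{lemma}[Separation]\label{lem:sep}
There are words $z_0,u^1,u^2,z_1,v^1,\dots,v^4$ and integers $D_1,D$ with the following property for all large $n$. Let $\omega$ be a past, let $g^1,g^2$ be words of length $D_1n$, and let $a^{ij}$ be any future beginning with $z_0u^ig^iz_1v^j$, for $i=1,2$ and $j=1,\dots,4$. Then for each word $w$ of length $n$, at most $C$ words $w'$ of length $n$ satisfy
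\begin{equation}\label{eq:close}
|\Psi_\omega(wa^{ij})-\Psi_\omega(w'a^{ij})|\leq2^{-Dn}\qquad\text{for all }i,j .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Choice of the words.} The condition in Lemma \ref{lem:nondeg} is open, and it is preserved by $(p,\boldsymbol\tau)\mapsto(f^{-1}p,\boldsymbol\tau/\Lambda)$. Taking $p$ with a dense backward orbit and iterating, we may assume that the four points $T^{\tau_j}p$ lie in one plaque. Fix a compact neighborhood $\mathcal N$ of $(p,\boldsymbol\tau)$ on which the four values are $c$-separated and $|\partial_c\crr|\geq c$. Let $z_1$ be a long final word of the common past of the four points, and let $v^j$ be long initial words of their futures. Then every past ending with $z_1$, together with futures beginning with $v^1,\dots,v^4$, gives a configuration in a fixed compact subset of the interior of $\mathcal N$.

In the same way, since $\Psi\not\equiv0$, we find points $p_0,y_0$ in one plaque with $\Pi_{p_0y_0}E^s\neq E^s$. Let $z_0$ be a long final word of their past, and let $u^1,u^2$ be long initial words of their futures.

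\emph{Separation in the center direction.} Assume \eqref{eq:close}. Write $a^{i1}=z_0\hat a^i$, and put
\[
p_i=[\omega wz_0,\hat a^i],\qquad p_i'=[\omega w'z_0,\hat a^i],\qquad\bar p_i=W^c_{\loc}(p_i)\cap W^s_{\loc}(p'_i).
\]
Only boundedly many $w'$ give $p_1'=p_1$, because a point has boundedly many codes. So it suffices to rule out $p_1'\neq p_1$.

In that case $d(p_1,p_1')\geq2^{-Cn}$. Indeed, the orbits of these points have the same symbols outside a window of length $n$. If the distance were smaller, they would also stay close in that window, contradicting expansiveness.

One unstable holonomy, with derivative close to $\Pi_{p_0y_0}$, sends $p_1,p_1'$ to $p_2,p_2'$. The linear map that sends $V\in E^{cs}_{p_0}$ to the pair of center components of $V$ and $\Pi_{p_0y_0}V$ is injective. Apply this to the chord from $p_1$ to $p_1'$ in a chart. If $z_0,u^1,u^2$ are long enough, we find $i\in\{1,2\}$ with
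\[
d(p_i,\bar p_i)\geq c\,d(p_1,p_1')\geq c\,2^{-Cn}.
\]

\emph{Separation of cross-ratios.} Let $k$ be the length of $u^ig^iz_1$. Let $q,q',\bar q$ be the images of $p_i,p_i',\bar p_i$ under $f^k$. The four futures $a^{ij}$ determine times $\boldsymbol\tau$, which are the same for $q$ and $q'$ because $T^\tau$ preserves $W^{cs}$. For large $n$, the center arc from $q$ to $\bar q$ and the stable arc from $\bar q$ to $q'$ are very short, so the configurations along them lie in $\mathcal N$. Use the mean value theorem on the first arc and Lemma \ref{lem:center} on the second. This gives
\[
|\crr(q,\boldsymbol\tau)-\crr(q',\boldsymbol\tau)|\geq\lambda^c_k(p_i)\big(c\,2^{-Cn}-Ck\theta^k\big).
\]
Fix $D_1$ so large that the right side is at least $2^{-C_1n}$ for some $C_1$ and all large $n$.

The four numbers $\Psi_\omega(wa^{ij})$ are the images of the $\psi_q(\tau_j)$ under an affine map of ratio at least $2^{-C_2n}$, where $C_2$ depends on $D_1$ but not on $D$. The same holds for $w'$ and $q'$. So \eqref{eq:close} implies $|\crr(q,\boldsymbol\tau)-\crr(q',\boldsymbol\tau)|\leq C2^{(C_2-D)n}$. This is a contradiction if $D>C_1+C_2$.
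\end{proof}

Given $\omega$, let the future be random, following the Markov chain started at $\omega_0$. Let $Y$ be the value of $\Psi_\omega$ at this future, and let $\nu_\omega$ be the law of $Y$. Split the future into its first $n$ symbols $W$ and the rest $X$. By the ergodic theorem and bounded distortion, $-\frac1n\log\ell_\omega(W)\to\chi$ in probability, uniformly in $\omega$. Put
\[
\eta=(h-\chi)/32,\qquad k_0=\lceil(\chi+\eta)n\rceil,
\]
and increase $D$ so that $D>\chi+\eta$.

\begin{lemma}\label{lem:hidden}
There is $c_1>0$ such that $\HH_{k_0,k_1}(Y\mid X)\geq c_1n$ for all $\omega$, all large $n$ and all $k_1\geq Dn$.
\end{lemma}
\begin{proof}
Let $\widetilde W$ be $W$ conditioned on the event that $X$ starts with the first symbol of $z_0$. Its entropy is $hn+o(n)$. If $a$ starts with that symbol, the Markov property shows that the law of $Y$ given $X=a$ is the law of $Y^a=\Psi_\omega(\widetilde Wa)$.

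Take eight futures as in Lemma \ref{lem:sep}. At level $k_1$, the joint entropy of the eight variables $Y^{a^{ij}}$ is at least $hn-o(n)$. With probability $1-o(1)$, the eight values lie within $C2^{-(\chi-\eta)n}$ of each other, by \eqref{eq:affine}. So their joint entropy at level $k_0$ is at most $k_0+14\eta n+o(n)$. Therefore, for large $n$,
\[
\sum_{i,j}\HH_{k_0,k_1}(Y^{a^{ij}})\geq(h-\chi-15\eta)n-o(n)\geq16\eta n .
\]

Call $a$ \emph{good} if $\HH_{k_0,k_1}(Y^a)\geq2\eta n$. Every such family of eight futures contains a good one. Hence there is $i$ with the following property: for every $g$ of length $D_1n$ there is $j$ such that all futures beginning with $z_0u^igz_1v^j$ are good. The chain is mixing and has full support, so $X$ is good with probability bounded away from zero.
\end{proof}

\subsection{The slopes have full entropy}

Put $e(k)=\inf_\omega\HH_k(\nu_\omega)$. Condition on the shortest initial word $V$ of the future with $\ell_\omega(V)\leq2^{-i}$. By \eqref{eq:affine}, the conditional law of $Y$ is an affine image of $\nu_{\omega V}$, with ratio $\asymp2^{-i}$. Hence
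\begin{equation}\label{eq:everyscale}
\HH_{i,i+l}(\nu_\omega)\geq e(l)-C\qquad\text{for all }\omega,i,l .
\end{equation}
So $e-C$ is superadditive. The limit $\gamma=\lim e(k)/k\leq1$ therefore exists, and $e(k)\leq\gamma k+C$.

\begin{lemma}\label{lem:growth}
Assume $\gamma<1$. For every $\beta>0$ there is $\delta\in(0,1)$ such that the following holds for every $\eps>0$ and all large $m$. If $\nu$ is the image of some $\nu_\omega$ under multiplication by a factor $\asymp1$, and $\zeta$ is any compactly supported probability measure, then
\[
\HH_{0,m}(\zeta*\nu)\geq(\gamma-\eps)m+\delta\big(\HH_{0,m}(\zeta)-\beta m\big).
\]
\end{lemma}
\begin{proof}
The quantity $\HH_{0,m}(\zeta)$ is the average of $\HH_m$ over the normalized restrictions of $\zeta$ to the intervals $[j,j+1)$. By concavity we may assume that $\zeta$ is supported in $[0,1)$. We always have $\HH_m(\zeta*\nu)\geq e(m)-C$. So it suffices to show that $\HH_m(\zeta*\nu)<(\gamma+\delta)m$ implies $\HH_m(\zeta)\leq\beta m$.

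Let $\eps_1>0$ be small. By \eqref{eq:everyscale} we can choose $l$ with $\HH_{i,i+l}(\nu)\geq(\gamma-\eps_1)l$ for all but boundedly many $i$. Let $\delta_0$ be given by Proposition \ref{prop:hochman} for $\eps_1$ and $l$, and put $\delta=\min(\eps_1,\delta_0/2)$. Suppose that $\HH_m(\zeta*\nu)<(\gamma+\delta)m$. Since $\HH_m(\nu)\geq(\gamma-\delta)m$ for large $m$, the proposition applies.

Let $I$ be the set of $i\in[1,m]$ with $\HH_{i,i+l}(\nu)\geq(1-\eps_1)l$. Then
\[
(\gamma+\delta)m+C\geq\HH_m(\nu)\geq(\gamma-\eps_1)m+(1-\gamma)|I|-O(l),
\]
so $|I|\leq3\eps_1m/(1-\gamma)$ for large $m$. The proposition now gives $\HH_m(\zeta)\leq2\eps_1m+|I|+O(l)$. This is less than $\beta m$ if $\eps_1$ is small enough.
\end{proof}

\begin{proposition}\label{prop:full}
We have $\gamma=1$.
\end{proposition}
\begin{proof}
Suppose that $\gamma<1$. Apply Lemma \ref{lem:growth} with $\beta=c_1/(4D)$ to obtain $\delta$. Fix a small $\eps$ and a large $m$, and let $n\to\infty$. Choose $k_1\in[Dn,2Dn]$ congruent to $k_0$ modulo $m$. Choose $\omega$ with $\HH_{k_1}(\nu_\omega)\leq\gamma k_1+C$.

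Let $\cG$ be the partition that records the last $\lfloor\sqrt n\rfloor$ symbols of $W$, the integer $\lfloor n\log\ell_\omega(W)\rfloor$, and whether $\ell_\omega(W)>2^{-k_0}$. Then $\HH(\cG)=o(n)$. The atoms on which $\ell_\omega(W)>2^{-k_0}$ have total probability $1-o(1)$. Condition on one of them, and fix a word $w_0$ in it. The variables $W$ and $X$ are now independent.

For $k\geq k_0$ write $X=VX'$, where $V$ is the shortest initial word with $\ell_\omega(w_0V)\leq2^{-k}$. Then $\ell_\omega(w_0V)\asymp2^{-k}$. By \eqref{eq:affine} and \eqref{eq:memory},
\[
Y=b_\omega(WV)+\ell_\omega(w_0V)\Psi_{\omega w_0V}(X')+o(2^{-k}),
\]
uniformly in all the data. For large $n$ the error is less than $2^{-k-m}$.

Given $V$, the two main terms are independent. Let $\zeta$ and $\nu$ be their laws after multiplication by $2^k$. Up to $O(1)$, the entropy $\HH_{k,k+m}$ of $Y$ given $V$ is $\HH_{0,m}(\zeta*\nu)$. If we condition on $X'$ as well, the second term is constant, and that entropy is $\HH_{0,m}(\zeta)+O(1)$. Apply Lemma \ref{lem:growth} and average. The remaining atoms of $\cG$ contribute $o(1)$, so
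\[
\HH_{k,k+m}(Y\mid\cG)\geq(\gamma-\eps-\delta\beta)m+\delta\,\HH_{k,k+m}(Y\mid\cG,X)-C,
\]
with $C$ independent of $m$.

Sum over $k=k_0,k_0+m,\dots,k_1-m$. By Lemma \ref{lem:hidden}, $\HH_{k_0,k_1}(Y\mid\cG,X)\geq c_1n-o(n)$. Hence
\begin{align*}
\gamma k_1+C\geq\HH_{k_1}(Y)&\geq e(k_0)+\HH_{k_0,k_1}(Y\mid\cG)\\
&\geq\gamma k_1-2Dn(\eps+\delta\beta+C/m)+\delta c_1n-o(n).
\end{align*}
Since $2D\delta\beta=\delta c_1/2$, this is impossible when $\eps$ and $1/m$ are small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}(2)}

We first pass from entropy to dimension along a leaf.

\begin{lemma}\label{lem:leaf}
The graph of $E^s$ over any plaque has Hausdorff dimension at least $1+(h-\chi)/\chi_u$.
\end{lemma}
\begin{proof}
Fix a small $\eps>0$ and a large $n$, and put $k=\lfloor(\chi-\eps)n\rfloor$. For each past $\omega$, let $\mathcal W_\omega$ be the set of words $w$ of length $n$ such that:
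\begin{enumerate}[(i)]
\item $w$ has probability at most $2^{-(h-\eps)n}$, and $\lambda^u_n\leq2^{(\chi_u+\eps)n}$ on its cylinder;
\item $2^{-(\chi+\eps)n}\leq\ell_\omega(w)\leq2^{-k}$;
\item the dyadic interval of length $2^{-k}$ containing $b_\omega(w)$ has mass at most $2^{-(1-\eps)k}$ for the law of $b_\omega(W)$.
\end{enumerate}
Conditions (i) and (ii) hold with probability $1-o(1)$, uniformly in $\omega$. By Proposition \ref{prop:full} and \eqref{eq:affine}, $\HH_k(b_\omega(W))\geq k-o(k)$. Since $b_\omega(W)$ is bounded, (iii) also holds with probability $1-o(1)$. We fix $n$ so large that every $\mathcal W_\omega$ has probability at least $1/2$.

Choose successive words $W_1\in\mathcal W_\omega$, $W_2\in\mathcal W_{\omega W_1}$, and so on, using the conditioned probabilities. This gives a random point $y$ of the plaque. Let $\sigma$ be the law of $(y,E^s_y)$. Let $B$ be a ball of small radius $r$, and put
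\[
j_0=\Big\lfloor\frac{\log(1/r)}{(\chi_u+\eps)n}\Big\rfloor\leq j_1=\Big\lfloor\frac{\log(1/r)}{(\chi+\eps)n}\Big\rfloor .
\]
By (i), the cylinders $W_1\cdots W_{j_0}$ have diameter at least $cr$. The projection of $B$ meets boundedly many of them in each dyadic range of diameters, hence $O(\log(1/r))$ in all. Each has mass at most $(2\cdot2^{-(h-\eps)n})^{j_0}$.

By \eqref{eq:cocycle} and \eqref{eq:compare}, the event $(y,E^s_y)\in B$ forces $\Psi_{[\omega]}(y)$ into a fixed interval of length $Cr$. For $j<j_1$, condition (ii) gives
\[
r\leq\ell_\omega(W_1\cdots W_{j+1})\leq2^{-k}\ell_\omega(W_1\cdots W_j).
\]
So by \eqref{eq:affine}, the same event forces $b_{\omega W_1\cdots W_j}(W_{j+1})$ into an interval of length $C2^{-k}$ that is determined by $W_1,\dots,W_j$. By (iii), this has conditional probability at most $C2^{-(1-\eps)k}$. Therefore
\[
\sigma(B)\leq C\log(1/r)\,\big(2\cdot2^{-(h-\eps)n}\big)^{j_0}\big(C2^{-(1-\eps)k}\big)^{j_1-j_0},
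\]
where $C$ is independent of $n$. As $n\to\infty$ and $\eps\to0$, the resulting exponent of $r$ tends to $h/\chi_u+1-\chi/\chi_u$. The mass distribution principle completes the proof.
\end{proof}

Every unstable arc contains a backward iterate of a plaque, and $Df$ acts smoothly on the Grassmannian bundle. Letting $(h-\chi)/\chi_u\to t$, we see that the graph over every unstable arc has Hausdorff dimension at least $1+t$. Since $W^u$ is a $C^1$ foliation of codimension two, the slicing inequality \cite[Theorem 7.7]{Mat} gives $\dim_H\Graph(E^s|_V)\geq3+t$.

For the upper bound, fix $r>0$ and let $n(p)\leq C\log(1/r)$ be the least $n$ with $\lambda^u_n(p)\geq1/r$. Recall that $E^s$ is Lipschitz along $W^{cs}$. By \eqref{eq:scaling} and \eqref{eq:compare}, the oscillation of $E^s$ on $B(p,2r)$ is at most $C(r+\lambda_{n(p)}(p))$. By \eqref{eq:volume} and the definition of $t$,
\[
\int\lambda_{n(p)}(p)\,d\vol\leq r^{1-t}\sum_{n\leq C\log(1/r)}\int\lambda_n\,(\lambda^u_n)^{1-t}\,d\vol\leq r^{1-t-o(1)} .
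\]
Lemma \ref{lem:cover}, applied in the $C^1$ circle bundle $\PP(E^{cs})$, covers the graph by $r^{-3-t-o(1)}$ balls of radius $r$. So its upper box dimension is at most $3+t$. \qed

\section{Proofs of the other results}\label{sec:rest}

\subsection{Proof of Corollary \ref{cor:T3}}

We use the reductions of \cite[\S6]{XZ}, on the $C^1$ bundle $N=\PP(E^{cs})$. The maps induced by $Df^k$ and $Df^{-k}$ expand its fibers by at most $C\lambda^c_k/\lambda^s_k$.

For (1), preservation of volume makes $Df$ a partially hyperbolic bundle map over $f$. By Theorem \ref{thm:principle}, either $\dim_H\Graph(E^s)>3$, or $E^s$ is uniformly $C^1$ along $W^u$. In the latter case $E^s$ is $C^1$ and $E^s\oplus E^u$ is jointly integrable, by \cite[Corollary 6.2 and Proposition 6.4]{XZ}.

For (2), $Df^{-1}$ is a partially hyperbolic bundle map over $f^{-1}$, whose strong unstable foliation is $W^s$. The SRB measure of $f^{-1}$ satisfies hypothesis (c). So either $\dim_H\Graph(E^c)>3$, or $E^c$ is uniformly $C^1$ along $W^s$. In the latter case $W^c$ is a $C^1$ foliation, by \cite[Proposition 6.6]{XZ}.

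For (3), suppose that both graphs have dimension $3$. Then $E^s\oplus E^u$ is jointly integrable and $W^c$ is $C^1$. It is shown in \cite[\S6.6]{XZ} that these two properties imply smooth conjugacy to a linear map. The converse is clear. \qed

\subsection{Proof of Theorem \ref{thm:gap}}

We first build a H\"older function with many exact overlaps. We then replace it by a $C^{1+}$ function with the same obstruction function.

\subsubsection*{A function with overlaps}
Let $L$ be a large power of $L_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with expanding eigenvalue $\Lambda$. Put $\lambda=\Lambda^{-1/4}$. Below, $C_0$ denotes constants that do not depend on the power.

Take the Markov partition of $L_0$ into two parallelograms $R_1,R_2$ \cite{AW}. Code the $L$-orbit of $y$ by a sequence $(\xi_k)$ of \emph{edges}, which are the components of the sets $\operatorname{int}R_i\cap L^{-1}\operatorname{int}R_j$. For each pair $i,j$, the number of edges lies between $\Lambda/C_0$ and $C_0\Lambda$. Choose $b=\lceil\Lambda^{3/4}\rceil$ edges from $R_1$ to $R_1$ and call them \emph{live}. All other edges are \emph{dead}.

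Identify $R_1$ with $[0,1]^2$, using an unstable coordinate $x$ and a stable coordinate $v$. The points all of whose edges are live form a product of two self-similar sets, each generated by $b$ maps of ratio $1/\Lambda$. Let $S^u,S^s$ be the distribution functions of their uniform self-similar measures. They are $3/4$-H\"older.

Choose a nonzero Lipschitz function $\eta\geq0$ supported in $(1/b,2/b)$. Put $\varrho^u=\eta\circ S^u$ and $\varrho^s=\eta\circ S^s$. Define $\phi_0=\varrho^s(v)\varrho^u(x)$ on $R_1$, and $\phi_0=0$ elsewhere. Its support lies in the interior of $R_1$, and:
\begin{itemize}
\item $\phi_0(y)=0$ if $\xi_0$ is dead.
\item If $\xi_0$ is live, then $\phi_0(y)$ is determined by the maximal run of live edges containing $\xi_0$, together with the dead edges that bound it. The part of these data up to time $n$ determines $\phi_0(y)$ to within $C\Lambda^{-3n/4}$.
\end{itemize}

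For a function $\phi$ and for $y'\in W^u(y)$, put
\[
\Psi^\phi(y,y')=\sum_{k\in\ZZ}\lambda^k\big(\phi(L^ky)-\phi(L^ky')\big).
\]
This expression is linear in $\phi$, and continuous for the $1/2$-H\"older norm along unstable leaves. It does not change when $\phi$ is replaced by $\lambda\phi\circ L$.

We have $\Psi^{\phi_0}\not\equiv0$. To see this, take $y$ with $\phi_0(y)>0$ and only finitely many live edges. Obtain $y'$ by replacing these with dead edges. Then $\Psi^{\phi_0}(y,y')\geq\phi_0(y)>0$.

\subsubsection*{Smoothing}
By mollification, write $\varrho^*=\sum_{i\geq0}\varrho^*_i$ for $*\in\{s,u\}$. Here the $\varrho^*_i$ are smooth, are supported in a fixed compact subset of $(0,1)$, and satisfy $\|\varrho^*_i\|_{C^l}\leq C\Lambda^{(l-3/4)i}$ for $l=0,1,2$. Put $\phi_{ij}=\varrho^s_i(v)\varrho^u_j(x)$ and $n_{ij}=\lfloor(i-j)/2\rfloor$, and define
\[
\phi=\sum_{i,j}\lambda^{n_{ij}}\phi_{ij}\circ L^{n_{ij}} .
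\]
The $(i,j)$ term has size at most $C\Lambda^{-7i/8-5j/8}$. Each derivative, in either direction, costs a factor $C\Lambda^{(i+j)/2}$. By interpolation, the series converges in $C^l$ for every $l<5/4$. The series $\sum\phi_{ij}=\phi_0$ converges in the $1/2$-H\"older norm. Hence $\Psi^\phi=\Psi^{\phi_0}$.

Define $F(y,\xi)=(Ly,\lambda^{-1}(\xi-\phi(y)))$ on $\TT^2\times\RR\PP^1$. Then $\|F^k_y\|\asymp\lambda^{-k}$, so $F$ is a partially hyperbolic bundle map with $A=1/4$. The section $\Phi=\sum_{k\geq0}\lambda^k\phi\circ L^k$ is invariant. It is $1/4$-H\"older, and Lipschitz along stable leaves.

The holonomy $h^u_{y'y}$ subtracts from $\xi$ the part of $\Psi^\phi(y,y')$ with $k<0$, which is $O(d^u(y,y'))$. Thus
\begin{equation}\label{eq:example}
\Psi^{\phi_0}(y,y')=\Phi(y)-h^u_{y'y}\Phi(y')=\Phi(y)-\Phi(y')+O(d^u(y,y')).
\end{equation}
In particular $\Phi$ is not $h^u$-invariant. By \eqref{eq:XZ} and the H\"older bound, its graph has box dimension $11/4$.

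\subsubsection*{The Hausdorff dimension}
Let $E_n$ be the set of points that have a code with more than $n/20$ live edges among $\xi_0,\dots,\xi_{n-1}$. There are at most $(C_0\Lambda^{1-1/80})^n$ such words. Each defines a strip of width $\asymp\Lambda^{-n}$, and the graph over this strip is covered by $C\Lambda^n\Lambda^{3n/4}$ balls of radius $\Lambda^{-n}$. So the graph over $\limsup E_n$ has Hausdorff dimension at most $11/4-1/80+\log C_0/\log\Lambda$.

Next we cover the graph over the complement of $E_{4n}$ by balls of radius $r=\Lambda^{-n}$. Divide $\TT^2$ into the $O(\Lambda^{2n})$ boxes determined by $\xi_{-n},\dots,\xi_{n-1}$. In each box, slide all points along stable leaves onto one unstable segment. This keeps their futures and changes $\Phi$ by $O(r)$.

Mark the times in $[0,4n)$ that are live or adjacent to a live time in that range. There are at most $3n/5$ of them. The \emph{pattern} of a point is the set of marked times together with the edges at those times. There are at most $2^{4n}(C_0\Lambda)^{3n/5}$ patterns. If $y,y'$ on the segment have the same pattern, the two properties of $\phi_0$ give
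\[
|\phi_0(L^ky)-\phi_0(L^ky')|\leq C\Lambda^{-3(4n-k)/4}\qquad\text{for every integer }k<4n .
\]
Hence
\[
|\Psi^{\phi_0}(y,y')|\leq C\sum_{k<4n}\Lambda^{k/2-3n}+C\sum_{k\geq4n}\Lambda^{-k/4}\leq Cr .
\]
By \eqref{eq:example}, each pattern in each box needs only boundedly many balls. So for every $n_0$, the graph over the complement of $\bigcup_{n\geq n_0}E_n$ has upper box dimension at most $2+3/5+\log C_0/\log\Lambda$.

These countably many sets and $\limsup E_n$ cover $\TT^2$. For large $\Lambda$, both bounds are less than $11/4-1/100$. \qed

\subsection{Proof of Theorem \ref{thm:conj}}

\subsubsection*{The open set}
Let $\Lambda_0$ be the expanding eigenvalue of $L_0$. Take a smooth area-preserving perturbation $g$ of $L_0$ for which $\varphi=\log\|Dg|_{E^u}\|$ is not cohomologous to a constant. Let $\varphi_-$ be the minimum of $\int\varphi\,d\mu$ over invariant probability measures. We take $g$ so close to $L_0$ that $2\varphi_->\max\varphi$.

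The equilibrium state $\mu$ of $-9\varphi$ is different from that of $-\varphi$, so $h_\mu(g)<\int\varphi\,d\mu$. Therefore
\[
8\varphi_-+P_g(-9\varphi)=\Big(h_\mu(g)-\int\varphi\,d\mu\Big)+8\Big(\varphi_--\int\varphi\,d\mu\Big)<0 .
\]
Choose positive integers $a,b$ such that $\kappa=\frac ba\log\Lambda_0$ satisfies
\begin{equation}\label{eq:kappa}
\kappa>2\varphi_-,\qquad4\kappa+P_g(-9\varphi)<0 .
\end{equation}
Let $f_0=g^a\times L_0^b$, which is symplectic. It has a dominated splitting into line bundles $E^{ss}\oplus E^{ws}\oplus E^{wu}\oplus E^{uu}$, in which the two weak bundles are tangent to the first factor. The set $\mathcal O$ will be a small $C^1$-neighborhood of $f_0$. The splitting persists in it. Taking $E^s=E^{ss}\oplus E^{ws}$ and $E^c=E^{wu}$ gives the last assertion of the theorem.

\subsubsection*{The graph is not fractal}
For $f\in\mathcal O$ define
\[
\alpha(x)=\|Df|_{E^s_x}\|\cdot\|(Df|_{T_x\TT^4/E^s_x})^{-1}\|,\qquad\beta(x)=\alpha(x)\|D_xf\| .
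\]
First use a continuous metric in which the four bundles of $f_0$ are orthogonal, and in which $Dg$ contracts $E^s_g$ by the factor $2^{-\varphi}$ and expands $E^u_g$ by $2^{\varphi}$. This is possible because $g$ preserves area. For $f_0$ we then have $\alpha<1$ and $\log\beta=a\kappa-2\sum_{j<a}\varphi\circ g^j$. By \eqref{eq:kappa},
\[
P_{f_0}(4\log\beta-\log J^u)=a\big(4\kappa+P_g(-9\varphi)\big)<0 .
\]
Now pass to a nearby smooth metric. By structural stability and continuity of pressure, there is $\eps>0$ such that all $f$ in a small neighborhood $\mathcal O$ satisfy $2^\eps\alpha<1$ and $P_f(4\log\beta-\log J^u)<-9\eps$.

Fix such an $f$, and compare planes at nearby points by parallel transport. The derivative of the action of $Df^{-1}$ on planes has norm at most $\alpha(x)$ at $E^s_{fx}$. Since $f$ is $C^2$ and $E^s$ is continuous, there is $\delta>0$ such that $d(x,y)<\delta$ implies
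\[
d(E^s_x,E^s_y)\leq2^\eps\alpha(x)\,d(E^s_{fx},E^s_{fy})+Cd(x,y),\qquad d(fx,fy)\leq2^\eps\|D_xf\|\,d(x,y).
\]
Iterate until the first time $n$ with $d(f^nx,f^ny)\geq\delta$. At that time the distance between the planes is at most $Cd(f^nx,f^ny)$. If there is no such time, the remainder tends to zero. In both cases
\[
d(E^s_x,E^s_y)\leq G(x)\,d(x,y),\qquad G=C\sum_{n\geq0}2^{2\eps n}\beta_n .
\]
By \eqref{eq:volume}, $\|\beta_n\|_{L^4}\leq C2^{-9\eps n/4}$, so $G\in L^4$. The Grassmannian of planes in $\RR^4$ has dimension $4$. Lemma \ref{lem:cover} therefore covers the graph by $Cr^{-4}$ balls of radius $r$. This proves (1).

\subsubsection*{The distribution is not stably Lipschitz}
Since $\kappa>2\varphi_-$, some periodic orbit of $g$ has $\varphi$-average less than $\kappa/2$. So, after shrinking $\mathcal O$, every $f\in\mathcal O$ has a periodic point $p$ whose Lyapunov exponents satisfy
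\begin{equation}\label{eq:unbunched}
\chi^{wu}-\chi^{ws}<\chi^{uu}.
\end{equation}
We may also assume that the symplectic form $\Omega$ pairs $E^{ws}$ and $E^{wu}$ nontrivially at every point. If $E^s_f$ is not Lipschitz there is nothing to prove, so assume that it is.

Pick $y\in W^{uu}(p)\setminus\{p\}$ and a unit vector $e\in E^{wu}_y$. Let $\psi$ be a symplectic diffeomorphism supported in a small ball around $y$, with
\[
\psi(y)=y,\qquad D_y\psi(v)=v+s\,\Omega(e,v)e
\]
for a small $s\neq0$. Cutting off a quadratic Hamiltonian gives such a $\psi$ at $C^1$ distance $O(s)$ from the identity, whatever the radius of the ball. Put $\tilde f=f\circ\psi$. If the ball is small, it misses the orbit of $p$ and the points $y_n=f^{-n}y$ for $n\geq1$.

The point $y$ is not periodic. So as the ball shrinks, $\tilde f$ and $f$ agree near longer and longer pieces of the forward orbit of $fy$. By the cone criterion, $E^s_{\tilde f}(y)$ tends to $(D_y\psi)^{-1}E^s_f(y)$. Thus, for a small ball, $E^s_{\tilde f}(y)$ is the graph of a linear map $E^s_f(y)\to E^{wu}_y\oplus E^{uu}_y$ whose component from $E^{ws}$ to $E^{wu}$ is nonzero.

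Pulling back by $Df^{-n}$, which preserves the four line bundles of $f$, gives
\[
d\big(E^s_{\tilde f}(y_n),E^s_f(y_n)\big)\geq c\,2^{-n(\chi^{wu}-\chi^{ws})} .
\]
On the other hand, the two distributions agree on the orbit of $p$, and $y_n$ lies within $C2^{-n\chi^{uu}}$ of that orbit. By \eqref{eq:unbunched}, they cannot both be Lipschitz. So $E^s_{\tilde f}$ is not Lipschitz. Since $s$ is arbitrarily small and $\psi$ is symplectic, this proves (2). \qed

\end{document}
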